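\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\frz}{\mathfrak{f}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Prime factorization in dual canonical bases]{Prime factorization in dual canonical bases and acyclic cluster algebras}
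\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an acyclic quantum cluster algebra of any symmetrizable type, we determine exactly which products of triangular (dual canonical) basis elements are again basis elements. We deduce that all basis elements, imaginary ones included, factor uniquely into primes, and that the real ones are the cluster monomials. Both conclusions extend to the acyclic faces of any quantum unipotent cell, and to the whole dual canonical basis in types $A_5$ and $D_4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Call a product of dual canonical basis elements \emph{simple} if it is again a basis element up to a power of $q^{1/2}$. Berenstein and Zelevinsky \cite{BZ93} conjectured that a product of two elements is simple exactly when they $q$-commute. Leclerc \cite{Lec03} disproved this in types $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$ by finding \emph{imaginary} elements, whose square is not simple. The other elements are called \emph{real}.

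Cluster algebras were designed to explain simple products. After \cite{Q17,KKKO18}, Qin \cite{Q20} proved that the dual canonical basis contains the quantum cluster monomials in every symmetrizable Kac--Moody type. This supplies many simple products, but does not tell us whether there are others.

\begin{Prob}\label{prob}
\leavevmode
\begin{enumerate}
\item Which products of basis elements are simple?
\item Does every basis element factor uniquely into prime ones?
\item (Reachability conjecture, \cite[Conjecture 5.2]{HL21}, \cite[Conjecture 5.7]{Q21}.) Is every real element a cluster monomial?
\end{enumerate}
\end{Prob}

For (1), $q$-commutation suffices when the type is symmetric and one factor is real \cite{KKKO18}; see \cite{Q20b} for products with cluster monomials in general. Question (2) is the analogue of a question on prime representations of quantum affine algebras \cite{CP97}. For acyclic quivers, Nakajima \cite{Nak11} and Kimura--Qin \cite{KQ14} related factorization to Kac's canonical decomposition, and Sakamoto \cite{Sak26} recently treated (3) using symmetric quiver Hecke algebras. These works use positivity or a monoidal categorification, and concern symmetric types. See \cite{QS26} for the basis in the surface case and \cite{LP26} for recent work on imaginary elements.

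We answer all three questions for acyclic seeds of arbitrary symmetrizable type, where the basis need not be positive and all factors may be imaginary.

\subsection{Notions, main results and comments}

\subsubsection*{Acyclic seeds and their labels}

Let $t$ be a quantum seed with unfrozen vertices $\Iuf=\{1,\dots,r\}$ and principal part $B=(b_{ij})$. It is \emph{acyclic} if the numbering can be chosen with $b_{ij}\le0$ for $i<j$. Let $\bL$ be its common triangular basis. For the square of a Coxeter element, this is the localized and rescaled dual canonical basis \cite{Q20}.

Let $f_1,\dots,f_r$ be the unit vectors of $\Z^r$. Write $\ba\in\Z^r$ as $\ba=d-u$, where $d,u\in\N^r$ have disjoint supports, and put
\begin{equation}\label{eq:g}
g(\ba)=u+\tau(d),\qquad \tau(d)=\sum_k d_k\Bigl(-f_k+\sum_{j<k}|b_{jk}|f_j\Bigr).
\end{equation}
Solving for $a_r,a_{r-1},\dots,a_1$ in turn shows that $g$ is a bijection of $\Z^r$. Let $L(\ba)\in\bL$ be an element whose degree has unfrozen part $g(\ba)$. It is unique up to a frozen factor.

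Choose positive integers $\sd_i$ proportional to the symmetrizer of the quantum seed. Choose a quiver $Q$ with an automorphism $\sigma$ whose vertex orbits are labelled by $\Iuf$, such that the orbit $i$ has $\sd_i$ elements. We require $\sd_i|b_{ij}|$ arrows from the orbit $i$ to the orbit $j$ for $i<j$, and no other arrows. Such a pair exists \cite[\S14.1]{Lus93}. We identify $\N^r$ with the set of $\sigma$-invariant dimension vectors of $Q$. We write $\ext(d,e)$ for the dimension of $\Ext^1$ between general complex representations of dimensions $d$ and $e$.

\subsubsection*{Main results}

\begin{Thm}[Product criterion]\label{thm:A}
Let $t$ be acyclic and $\ba_j=d_j-u_j$ for $1\le j\le s$. The product $L(\ba_1)*\cdots*L(\ba_s)$ is simple if and only if, for all $j\ne k$:
\begin{enumerate}
\item[(i)] $u_j$ and $d_k$ have disjoint supports;
\item[(ii)] $\ext(d_j,d_k)=0$;
\item[(iii)] no imaginary root occurs in the canonical decompositions of both $d_j$ and $d_k$.
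\end{enumerate}
\end{Thm}

In particular, a product is simple exactly when its factors have pairwise simple products. A basis element is \emph{prime} if it is not a frozen monomial and, in every expression of it as a simple product of two basis elements, one factor is a frozen monomial.

\begin{Thm}[Factorization and reachability]\label{thm:B}
Let $t$ be acyclic. Every element of $\bL$ is a simple product of primes, unique up to order and frozen factors. It is real if and only if it is a localized quantum cluster monomial.
\end{Thm}

The primes are listed in Section \ref{sec:cons}. Now consider a cluster algebra that need not be acyclic. An \emph{acyclic face} is a pair $(t,J)$, where $t$ is a seed and $J\subset\Iuf$ is a subset on which $B(t)$ is acyclic. A basis element \emph{lies on} this face if its Laurent expansion in $t$ involves only the $Y$-variables indexed by $J$.

\begin{Thm}[Faces]\label{thm:C}
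Let $\bL=\{L_g\}$ be the common triangular basis of an injective-reachable quantum upper cluster algebra, for example of any quantum unipotent cell. Let $(t,J)$ be an acyclic face.
\begin{enumerate}
\item If $L_{g_1}*\cdots*L_{g_s}$ is simple, then the restrictions to $J$ of the degrees $g_j$ in $t$ satisfy the criterion of Theorem \ref{thm:A}. The converse holds if all the factors lie on $(t,J)$.
\item An element lying on $(t,J)$ factors uniquely into primes of $\bL$. It is real if and only if it is a localized quantum cluster monomial.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor:D}
In the cluster types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$, every basis element lies on an acyclic face. Hence unique factorization and the reachability conjecture hold for the localized dual canonical bases of types $A_5$ and $D_4$, and for the Grassmannians $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$.
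\end{Cor}

\begin{Rem}[Main ingredients]
Up to initial cluster variables, the elements of $\bL$ come from the dual canonical basis elements that are dual to constant perverse sheaves. The link with constant sheaves goes back to \cite{Nak11,KQ14}; we obtain it in symmetrizable types from the quantum Chamber Ansatz \cite{BR15,Oya19}. Vanishing of extensions already appears as a condition for simple products in \cite{Rei99}.

Two arguments replace positivity. The Laurent coefficients may contain negative terms, but their leading coefficients in $q$ equal $1$, which rules out cancellation and gives necessity. Sufficiency comes from a monodromy argument, which shows that the multiplicity spaces themselves vanish, and not only their traces.
\end{Rem}

\begin{Rem}[What is not proved]
Our results fall short of a solution of Problem \ref{prob} for arbitrary Weyl group elements. In particular, we do not prove the general reachability conjecture. For elements that lie on no acyclic face, we obtain only the necessary conditions in Theorem \ref{thm:C}(1).
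\end{Rem}

\subsection{Contents}

Sections \ref{sec:tri} and \ref{sec:quiv} collect the results that we quote. Section \ref{sec:const} contains the two main arguments. Section \ref{sec:acyc} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:faces} proves Theorem \ref{thm:C} and Corollary \ref{cor:D}.

\section{Prerequisites on triangular bases}\label{sec:tri}

\subsection{Seeds and bases}

We use the conventions of \cite{Q20}. A quantum seed $t$ has a vertex set $I\supset\Iuf$ and a compatible pair $(\tB,\Lambda)$ with $\tB^T\Lambda=(D'\ 0)$. The diagonal matrix $D'$ is its symmetrizer. The quantum torus $\LP(t)$ has basis $X^m$, $m\in\Z^I$, twisted product $*$, and commutative product $\cdot$. We put $Y^n=X^{\tB n}$, and write $m'\preceq m$ if $m'\in m+\tB\N^{\Iuf}$. The upper cluster algebra is $\cU$. We write $Z\doteq Z'$ if $Z$ and $Z'$ differ by a power of $q^{1/2}$ and a frozen Laurent monomial.

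Suppose that $t$ is injective-reachable and $\bL=\{L_g\mid g\in\Z^I\}$ is the common triangular basis of $\cU$. We need two of its properties \cite[\S3.4, \S6.2]{Q20}.

\smallskip\noindent\textbf{(T1)} The basis is bar-invariant and contains the localized quantum cluster monomials. For $i\in I$, the normalized product of $X_i$ and $L_g$ is $L_{g+f_i}$ plus a combination of other basis elements with coefficients in $q^{-1/2}\Z[q^{-1/2}]$.

\smallskip\noindent\textbf{(T2)} We have
\[
L_g=X^g\cdot\sum_{0\le n\le s(g)}c_nY^n,\qquad c_0=c_{s(g)}=1.
\]
The codegrees $g+\tB s(g)$ are pairwise distinct. Every element that is compatibly pointed at $g$ in all seeds has the same support dimension $s(g)$.

\smallskip
Suppose that $i$ is frozen or $Y_i$ does not occur in $L_g$. Then $X_i$ $q$-commutes with $L_g$, so the normalized product is bar-invariant. By (T1) it equals $L_{g+f_i}$. Also, degrees and support dimensions add under simple products.

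\subsection{Similar seeds and freezing}

\noindent\textbf{(T3)} For two quantum seeds with the same principal part and symmetrizer, the triangular bases correspond modulo frozen factors. The correspondence preserves the coefficients $c_n$, the unfrozen parts of degrees, and simple products \cite[Theorem 4.2.1, Lemma 6.3.4]{Q17}. Rescaling $\Lambda$ only renames the parameter $q$.

\smallskip\noindent\textbf{(T4)} For $J\subset\Iuf$, let $\frz L_g$ be the sum of the terms of $L_g$ for which $n$ is supported in $J$. Then $\frz\bL$ is the common triangular basis for the seed obtained by freezing $\Iuf\setminus J$ \cite[Theorem 3.17]{Q24}.

\smallskip
The truncation $\frz$ is multiplicative on pointed elements, so it preserves simple products.

\section{Prerequisites on quivers and canonical bases}\label{sec:quiv}

\subsection{General representations}

Let $\chi$ be the Euler form of $Q$. Let $E_d$ be the space of representations of dimension $d$, acted on by $G_d$. Write $n\hookrightarrow d$ if every point of $E_d$ has a subrepresentation of dimension $n$. A general point of $E_d$ is a direct sum of bricks. Their dimension vectors are Schur roots and form the \emph{canonical decomposition} of $d$. A Schur root $\alpha$ is real if $\chi(\alpha,\alpha)=1$, and imaginary if $\chi(\alpha,\alpha)\le0$.

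\smallskip\noindent\textbf{(Q1)} We have $d\hookrightarrow d+e$ if and only if $\ext(d,e)=0$ \cite[Theorem 3.3]{Sch92}.

\smallskip\noindent\textbf{(Q2)} A family of Schur roots is the canonical decomposition of its sum if and only if $\ext$ vanishes between members with different indices \cite{Kac82}. Thus, if $\ext(d,e)=\ext(e,d)=0$, a general point of $E_{d+e}$ is a direct sum of general points of $E_d$ and $E_e$.

\smallskip\noindent\textbf{(Q3)} The distinct roots in a canonical decomposition are linearly independent \cite[\S4]{DW11}.

\smallskip
For distinct roots $\alpha,\beta$ in a canonical decomposition, $\chi(\alpha,\beta)$ is the dimension of the Hom space between the corresponding summands. Write $\alpha\to\beta$ if it is nonzero. The following fact is standard.

\begin{Lem}\label{lem:cycle}
The relation $\to$ has no oriented cycles.
\end{Lem}

\begin{proof}
The summands have no extensions with one another, so every nonzero map between two of them is injective or surjective \cite[Lemma 4.1]{HR82}. By dimension, a cycle would contain a proper surjection followed by a proper injection. Their composite is nonzero and neither injective nor surjective. This is impossible between two different summands, and also for an endomorphism of a brick.
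\end{proof}

\subsection{Canonical bases}

Let $\ff$ be Lusztig's algebra over $\mathbb{Q}(v)$ attached to $(Q,\sigma)$, with generators $\theta_1,\dots,\theta_r$, coproduct $\Delta$ and canonical basis $\bB$. Its Cartan matrix has $C_{ij}=-|b_{ij}|$ for $i\neq j$. The graded dual $\ff^*$, with the product dual to $\Delta$, has the dual canonical basis $\{b^*\}$. For $d\in\N^r$ put
\[
b_d=\theta_1^{(d_1)}\cdots\theta_r^{(d_r)}.
\]
We use the construction of \cite[Chapters 9, 12--14]{Lus93}, over $\C$.

\smallskip\noindent\textbf{(L1)} An element $b\in\bB$ of weight $d$ is the class of a simple $G_d$-equivariant perverse sheaf $P_b$ on $E_d$, with a lift of $\sigma$. Distinct elements give non-isomorphic sheaves. The coefficient of $b$ in the class of a semisimple complex is the graded trace of $\sigma$ on the multiplicity space of $P_b$.

\smallskip\noindent\textbf{(L2)} We have $b_d\in\bB$, and $P_{b_d}$ is the shifted constant sheaf with the tautological lift. Let $\mathcal{F}$ be the variety of pairs consisting of a point of $E_d$ and a subrepresentation of dimension $n$, with projection $p\colon\mathcal{F}\to E_d$. Then $b_{d-n}b_n$ is the class of $p_!\C[\dim\mathcal{F}]$.

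\smallskip\noindent\textbf{(L3)} Let $F\subset E_{d+e}$ consist of the representations preserving a fixed graded subspace of dimension $e$. Let $\iota$ be its inclusion and $\kappa\colon F\to E_d\times E_e$ the natural vector bundle. The $(d,e)$-component of $\Delta(b)$ is given, up to a shift, by the semisimple complex $\kappa_!\iota^*P_b$.

\smallskip
The formula $\Delta(\theta_i^{(a)})=\sum v^{\sd_ia'a''}\theta_i^{(a')}\otimes\theta_i^{(a'')}$ and the twisted multiplicativity of $\Delta$ give
\[
\Delta(b_d)=\sum_{d'+d''=d}v^{\chi(d'',d')}\,b_{d'}\otimes b_{d''}.
\]
Let $x_j\in\ff^*$ have weight $d_j$, and put $d=\sum d_j$. Applying this formula to both factors of $b_{d-n}b_n$, and iterating, we get
\begin{equation}\label{eq:prod}
(x_1\cdots x_s)(b_{d-n}b_n)=v^{\varepsilon}\sum_{n_1+\dots+n_s=n}v^{\omega}\prod_jx_j(b_{m_j}b_{n_j}),
\end{equation}
where $m_j=d_j-n_j$ and
\[
\varepsilon=\sum_{j<k}\chi(d_k,d_j),\qquad \omega=\sum_{j<k}\bigl(\chi(n_j,m_k)-\chi(n_k,m_j)\bigr).
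\]

\section{Products of duals of constant sheaves}\label{sec:const}

\subsection{Leading coefficients}

For $n,d\in\N^r$ with $n\le d$, put $c(n,d)=b_d^*(b_{d-n}b_n)$.

\begin{Lem}\label{lem:lead}
If $n\hookrightarrow d$, then $c(n,d)=v^{\chi(n,d-n)}+{}$terms of lower degree. Otherwise $c(n,d)=0$.
\end{Lem}

\begin{proof}
The map $p$ of (L2) is proper. If it is not surjective, $p_!\C$ has no summand of full support, and $c(n,d)=0$.

Suppose that $p$ is surjective. The variety $\mathcal{F}$ is a vector bundle over a product of Grassmannians. It is smooth and connected, of dimension $\dim E_d+\chi(n,d-n)$. The adjunction map $\C_{E_d}\to p_*\C$ splits. A summand $\C_{E_d}[-j]$ of $p_*\C$ contributes to $H^j(\mathcal{F})$. Hence there is none with $j<0$, and for $j=0$ the multiplicity space is $H^0(\mathcal{F})$. This space is one-dimensional and $\sigma$ acts trivially on it. So $c(n,d)$ has an extreme term $v^{\pm\chi(n,d-n)}$ with coefficient $1$. Since $c(n,d)$ is bar-invariant, the claim follows.
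\end{proof}

\begin{Prop}[Necessity]\label{prop:nec}
Let $d=d_1+\dots+d_s$ in $\N^r$. Suppose that $b_{d_1}^*\cdots b_{d_s}^*$ agrees with a scalar multiple of $b_d^*$ on all the elements $b_{d-n}b_n$. Then the canonical decomposition of $d$ is the union, with multiplicities, of those of the $d_j$, and conditions \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:A} hold.
\end{Prop}

\begin{proof}
Taking $n=0$ in \eqref{eq:prod} shows that the scalar is $v^\varepsilon$. Hence
\begin{equation}\label{eq:conv}
c(n,d)=\sum_{n_1+\dots+n_s=n}v^{\omega}\prod_jc(n_j,d_j).
\end{equation}
By Lemma \ref{lem:lead}, a term on the right is nonzero exactly when $n_j\hookrightarrow d_j$ for all $j$. It then has leading coefficient $1$ and degree
\[
\chi(n,d-n)-2D,\qquad\text{where }D=\sum_{j<k}\chi(n_k,d_j-n_j).
\]
So the terms of highest degree cannot cancel. Comparing with Lemma \ref{lem:lead} for $c(n,d)$ gives the following statement.

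\smallskip\noindent$(*)$\quad If $n$ is the sum of a tuple of invariant vectors $n_j\hookrightarrow d_j$, then $n\hookrightarrow d$, and exactly one such tuple with sum $n$ has $D=0$.

\smallskip
Apply $(*)$ to tuples with every $n_j\in\{0,d_j\}$. We get $d_j\hookrightarrow d$ and $d-d_j\hookrightarrow d$. By (Q1) and (Q2), the canonical decomposition of each $d_j$ is contained in that of $d$. By (Q3) the multiplicities add up. This proves the first assertion and (ii).

Suppose that an imaginary root $\delta$ occurs in both $d_j$ and $d_k$, with $j\ne k$. Since $\ext(\delta,\delta)=0$, we have $\chi(\delta,\delta)\geq0$, and so $\chi(\delta,\delta)=0$. The canonical decomposition of an invariant vector is $\sigma$-stable. Thus the whole orbit $\cO$ of $\delta$ occurs in both $d_j$ and $d_k$. Let $[\cO]$ be the sum of its elements.

Let $\mathcal{A}$ be the set of roots in the decomposition of $d$ that can be reached from $\cO$ by a path of positive length for $\to$. It is $\sigma$-stable. It is disjoint from $\cO$: otherwise translates of a path from $\cO$ to $\cO$ would close up to a cycle, contrary to Lemma \ref{lem:cycle}. By construction,
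\begin{equation}\label{eq:zero}
\chi(\alpha,\beta)=0\quad\text{if }\alpha\in\mathcal{A}\cup\cO\text{ and }\beta\notin\mathcal{A},
\end{equation}
for all roots $\alpha,\beta$ in the decomposition of $d$. This includes the case $\alpha=\beta\in\cO$.

Let $a_l$ be the sum, with multiplicities, of the roots of $\mathcal{A}$ occurring in $d_l$. Form two tuples from $(a_1,\dots,a_s)$ by adding $[\cO]$ in position $j$ or in position $k$. In both, every $n_l$ is invariant and is the dimension of a direct summand of a general point of $E_{d_l}$. Also $n_l$ is a sum of roots in $\mathcal{A}\cup\cO$, while $d_l-n_l$ is a sum of roots outside $\mathcal{A}$. By \eqref{eq:zero}, both tuples have $D=0$. They are distinct and have the same sum, which contradicts $(*)$.
\end{proof}

\subsection{Monodromy}

\begin{Prop}[Sufficiency]\label{prop:suf}
Let $d,e\in\N^r$ satisfy $\ext(d,e)=\ext(e,d)=0$, and suppose that no imaginary root occurs in both canonical decompositions. Then
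\[
b_d^*\,b_e^*=v^{\chi(e,d)}\,b_{d+e}^*.
\]
\end{Prop}

\begin{proof}
The coefficient of $b_{d+e}^*$ is given by the formula for $\Delta(b_{d+e})$. Let $b\neq b_{d+e}$ be another element of $\bB$ of weight $d+e$. By (L1) and (L3), it suffices to show that $\kappa_!\iota^*P_b$ has no shifted constant summand.

Put $G=G_{d+e}$. Choose a $G$-stable dense open set $V\subset E_{d+e}$ on which $P_b$ is a shifted local system $\cE$. Since $P_b$ is simple and not constant, $\cE$ is zero or irreducible and nontrivial. In either case $H^0(V,\cE)=0$.

By (Q2), there is a dense open $G_d\times G_e$-stable set $U\subset E_d\times E_e$ whose points $(M,N)$ have the following properties:
\begin{itemize}
\item $\Ext^1(M,N)=\Ext^1(N,M)=0$ and $M\oplus N\in V$;
\item $M$ and $N$ are direct sums of bricks, of the dimensions prescribed by the canonical decompositions.
\end{itemize}
Let $z\colon U\to V$ be the direct sum map. The morphism
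\[
\rho\colon G\times U\to V,\qquad (h,M,N)\mapsto h\cdot(M\oplus N),
\]
is dominant, again by (Q2).

We claim that its nonempty fibres are connected. Let $R\cong M\oplus N$ with $(M,N)\in U$. For a real root, there is only one brick of that dimension, and its multiplicities in $M$ and $N$ are prescribed. For an imaginary root, all summands of $R$ of that dimension belong to $M$, or all belong to $N$, and the choice is prescribed by hypothesis. By the Krull--Schmidt theorem, $R$ determines $M$ and $N$ up to isomorphism. So $\rho^{-1}(R)$ is a single orbit of the connected group $\Aut(R)\times G_d\times G_e$.

Over a dense open subset of $V$, the map $\rho$ is a topological fibration with connected fibres. Since $V$ is smooth, $\pi_1(G\times U)\to\pi_1(V)$ is surjective. Therefore $\rho^*\cE$ has no nonzero global section. By equivariance $\rho^*\cE\cong\C_G\boxtimes z^*\cE$, so $H^0(U,z^*\cE)=0$.

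Finally, every extension parametrized by $\kappa^{-1}(U)$ splits. Thus $\iota$ maps the vector bundle $\kappa^{-1}(U)$ into $V$, and restricts to $z$ on its zero section. It follows that $\kappa_!\iota^*P_b$ restricts on $U$ to a shift of $z^*\cE$. This local system has no constant summand.
\end{proof}

\section{Acyclic seeds}\label{sec:acyc}

\subsection{Comparison of bases}

Let $c=s_1\cdots s_r$, and assume for now that the word $(1,\dots,r,1,\dots,r)$ for $w=c^2$ is reduced. The initial seed $t_0$ of the quantum unipotent cell $A_q[N_-^w]$ has unfrozen vertices $1,\dots,r$, frozen vertices $r+1,\dots,2r$, and principal part $B$ \cite[\S8.1]{Q20}.

Identify $\ff^*$ with $U_q^-$ by Lusztig's form, with $v=q^{-1}$. Let $\Theta$ be the natural algebra homomorphism $\ff^*\to A_q[N_-^w]$ followed by the quantum twist automorphism. We quote two results.

\smallskip\noindent\textbf{(C1)} For $b\in\bB$, the element $\Theta(b^*)$ is zero or belongs to the localized dual canonical basis \cite[Theorems 4.13, 6.1]{KO21}. After rescaling by powers of $q^{1/2}$, this basis is the common triangular basis $\bL$ \cite[\S9.5]{Q20}.

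\smallskip\noindent\textbf{(C2)} For $x\in\ff^*$ of weight $d$, the Laurent expansion in $t_0$ is
\[
\Theta(x)=\sum_{0\le n\le d}q^{\gamma(d,n)}\,x(b_{d-n}b_n)\,X^{\tau(d)}\cdot Y^n,
\]
where $\gamma(d,n)\in\frac12\Z$ does not depend on $x$.

\smallskip
Statement (C2) is the quantum Chamber Ansatz of \cite{Oya19} for this word; compare \cite{BR15}. Indeed, for a reduced word $(i_1,\dots,i_l)$ that theorem identifies $\Theta$ with the Feigin homomorphism. The $k$-th Feigin variable becomes, up to a power of $q^{1/2}$, the monomial with exponent
\[
\tau_k=-f_k-f_{k^-}-\sum_{j<k<j^+}C_{i_ji_k}f_j.
\]
Here $k^\pm$ are the neighbouring occurrences of the letter $i_k$. For our word and $k\le r$, we have $\tau_k=\tau(f_k)$, and $\tau_{k+r}-\tau_k$ is the $k$-th column of $\tB$.

\begin{Lem}\label{lem:form}
If $d,u\in\N^r$ have disjoint supports, then $L(d-u)\doteq X^u*\Theta(b_d^*)$, and its support dimension is $d$.
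\end{Lem}

\begin{proof}
We have $c(0,d)=c(d,d)=1$. By (C1) and (C2), $\Theta(b_d^*)$ is a rescaled element of $\bL$ with degree $\tau(d)$ and support dimension $d$. No $Y_k$ with $u_k>0$ occurs in it. By the consequence of (T1) noted in Section \ref{sec:tri}, multiplication by $X^u$ gives a rescaled basis element, of degree $u+\tau(d)$.
\end{proof}

\subsection{The product criterion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
First let $t=t_0$. Put $d=\sum d_j$ and $u=\sum u_j$.

Suppose that (i)--(iii) hold. By (i), each $X^{u_j}$ $q$-commutes with each $\Theta(b_{d_k}^*)$, and $u$ and $d$ have disjoint supports. By (Q2), Proposition \ref{prop:suf} applies successively to the pairs $(d_1+\dots+d_{j-1},\,d_j)$. With Lemma \ref{lem:form}, this gives
\[
L(\ba_1)*\cdots*L(\ba_s)\doteq X^u*\Theta(b_d^*)\doteq L(d-u).
\]

Conversely, suppose that the product is $\doteq L(d'-u')$, where $d'$ and $u'$ have disjoint supports. Comparing support dimensions gives $d'=d$. Comparing degrees then gives $u'=u$. This proves (i). We may now move the factors $X^{u_j}$ to the left and cancel them, obtaining
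\[
\Theta(b_{d_1}^*\cdots b_{d_s}^*)\doteq\Theta(b_d^*).
\]
Both sides have degree $\tau(d)$, so they differ by a scalar. By (C2), Proposition \ref{prop:nec} applies and yields (ii) and (iii).

Now let $t$ be any acyclic seed. Add to $Q$ a $\sigma$-fixed vertex $0$, with two arrows to every old vertex. The enlarged Weyl group is infinite and irreducible, so the square of its Coxeter element is reduced \cite{Spe09}. The case just proved applies to it. By Lemma \ref{lem:form}, the elements $L(\ba)$ with $a_0=0$ do not involve $Y_0$, and neither does a simple product of them. So freezing the vertex $0$ leaves them unchanged. By (T4) and \eqref{eq:g}, they represent all basis elements of the frozen seed modulo frozen factors. A product of them that is simple for the frozen seed is a frozen multiple of another one; comparing degrees shows that the power of $X_0$ is trivial. Hence simple products among these elements are the same before and after freezing.

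Conditions (i)--(iii) are the same for the two quivers. The frozen seed has the same principal part as $t$ and a proportional symmetrizer, so (T3) completes the proof.
\end{proof}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Group the canonical decomposition of $d$ into $\sigma$-orbits $\cO$, with multiplicities $m_\cO$ and sums $[\cO]$. By Theorem \ref{thm:A} and (Q2),
\begin{equation}\label{eq:fact}
L(d-u)\doteq\prod_kX_k^{u_k}*\prod_{\cO\text{ real}}L([\cO])^{m_\cO}*\prod_{\cO\text{ imaginary}}L(m_\cO[\cO]),
\end{equation}
and every subproduct is simple.

Consider any expression of $L(d-u)$ as a simple product of elements $L(d_j-u_j)$. Then $u=\sum u_j$, and the canonical decomposition of $d$ is the union of those of the $d_j$. Each $d_j$ is invariant, so it contains whole orbits. By (iii), all copies of an imaginary orbit go to a single $d_j$. Thus the expression arises by grouping the factors of \eqref{eq:fact}. Those factors are therefore prime, and the prime factorization is unique.

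By Theorem \ref{thm:A} with two equal factors, $L(d-u)$ is real exactly when all roots in the decomposition of $d$ are real. Equivalently, $d$ is the dimension of a rigid representation of $Q$. A rigid representation of invariant dimension corresponds to a rigid representation of the valued quiver of $B$ \cite{Hub04}. By \cite{Rup15}, its cluster character, multiplied by $X^u$, is a quantum cluster monomial. The unfrozen part of its degree is $u+\tau(d)$. Cluster monomials belong to $\bL$, so it is $\doteq L(d-u)$. Conversely, cluster monomials are real by (T1).
\end{proof}

So the primes are the mutable cluster variables and the elements $L(m[\cO])$, where $\cO$ is an orbit of imaginary Schur roots with $\ext=0$ between distinct members. Here $m\geq1$ is arbitrary if the roots are isotropic, and $m=1$ otherwise. For the Kronecker quiver, for instance, every $L(m\delta)$ is prime, although a general representation of dimension $m\delta$ has $m$ summands.

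\section{Faces of general cluster algebras}\label{sec:faces}

\subsection{Elements lying on a face}

Let $\bL$ and $(t,J)$ be as in Theorem \ref{thm:C}. Put $K=\Iuf\setminus J$, and let $\bL^J$ be the set of elements lying on $(t,J)$.

\begin{Lem}\label{lem:face}
The set $\bL^J$ consists of the elements of $\frz\bL$ in which no $X_k$ with $k\in K$ has a negative exponent.
\end{Lem}

\begin{proof}
We use two facts from \cite[\S5]{BZ05}. First, $\cU$ is the intersection of $\LP(t)$ with the tori $\LP(\mu_kt)$, $k\in\Iuf$. Second, an element of $\LP(t)$ belongs to $\LP(\mu_kt)$ exactly when, for each $m>0$, its part of degree $-m$ in $X_k$ is divisible by a certain product of $m$ binomials $1+q^aY_k$.

Let $Z\in\bL^J$. Then $Z=\frz Z$. For $k\in K$, no two exponents of $Z$ differ by a nonzero multiple of the $k$-th column of $\tB$. By the second fact, $Z$ has no negative power of $X_k$.

Conversely, let $Z\in\frz\bL$ have no such negative power. By (T4) and the two facts, $Z\in\cU$, so $Z$ is a finite combination of elements of $\bL$. Let $\gamma$ and $\eta=\gamma+\tB n$ be its degree and codegree, where $n$ is supported in $J$. Among the basis elements that occur, a $\preceq$-maximal degree is an exponent of $Z$. So is a $\preceq$-minimal codegree, because codegrees are distinct by (T2). Hence every exponent of every basis element that occurs lies between $\eta$ and $\gamma$.

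All these basis elements therefore belong to $\bL^J\subset\frz\bL$. Since $\frz\bL$ is linearly independent and contains $Z$, the element $Z$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) The truncation $\frz$ preserves simple products, so necessity follows from (T4) and Theorem \ref{thm:A}. Suppose that the factors belong to $\bL^J$ and satisfy the criterion. Their normalized product then belongs to $\frz\bL$ and has no negative power of any $X_k$, $k\in K$. It belongs to $\bL^J$ by Lemma \ref{lem:face}.

(2) Let $Z\in\bL^J$. Apply Theorem \ref{thm:B} to $\frz\bL$ and write
\[
Z\doteq X^m*P_1*\cdots*P_s,\qquad m\in\Z^K,
\]
where the $P_j$ are primes of $\frz\bL$. Normalize them so that the least exponent of each $X_k$, $k\in K$, is zero. Least exponents add under products, so $m\in\N^K$. By Lemma \ref{lem:face}, the $P_j$ and all normalized subproducts belong to $\bL^J$.

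Support dimensions add under simple products. So in any expression of $Z$ as a simple product in $\bL$, all factors belong to $\bL^J$. By Theorem \ref{thm:B} and Lemma \ref{lem:face}, the expression arises by grouping the $P_j$ and the copies of the $X_k$. These elements are therefore prime in $\bL$, and the factorization is unique.

If $Z$ is real, it is real in $\frz\bL$. By Theorem \ref{thm:B}, it is a Laurent monomial in a seed obtained from $t$ by mutations in $J$. A Laurent monomial that belongs to $\cU$ has nonnegative unfrozen exponents, by the second fact in the proof of Lemma \ref{lem:face}. So $Z$ is a localized quantum cluster monomial. The converse is (T1).
\end{proof}

\subsection{Types $A_5$ and $D_4$}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The types $D_4$ and $A_5$ have cluster types $E_6^{(1,1)}$ and $E_8^{(1,1)}$ \cite{GLS05}. The two Grassmannians have cluster types $E_8^{(1,1)}$ and $E_7^{(1,1)}$. These three types are categorified by the cluster categories $\mathcal{C}$ of the tubular weighted projective lines of weights $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$ \cite{BG12}. We use the following known facts.

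\begin{enumerate}
\item[(a)] All cluster-tilting objects of $\mathcal{C}$ are connected by mutations. The indecomposable objects lie in tubes, each with a slope in $\mathbb{Q}\cup\{\infty\}$. Each slope has three exceptional tubes, and its other tubes are homogeneous. Different tubes of one slope are $\Ext^1$-orthogonal. Objects in homogeneous tubes of different slopes are not \cite{BKL10}.
\item[(b)] The reduction of $\mathcal{C}$ at a rigid indecomposable object $E$ is the cluster category of its perpendicular category. The latter is derived equivalent to a product of path algebras of Dynkin and extended Dynkin quivers \cite{GL91,IY18}. So $E$ belongs to a cluster-tilting object whose quiver is acyclic once $E$ is deleted.
\item[(c)] A tropical point $g$ determines a family of general objects $R$, independently of the seed. Different summands of $R$ are $\Ext^1$-orthogonal. The generic character is compatibly pointed, with support dimension $\underline{\dim}\Ext^1(T,R)$ in the seed of a cluster-tilting object $T$ \cite{Pla13,Q19}.
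\end{enumerate}

We first find a rigid indecomposable $E$ with $\Ext^1(E,R)=0$. If $R$ has a rigid indecomposable summand, take that summand. Otherwise no summand has a dense orbit in its space of presentations. The exceptional tubes contain only countably many indecomposable objects, so for very general $R$ all summands lie in homogeneous tubes. By (a) and (c) they have a common slope. Take for $E$ a quasi-simple object in an exceptional tube of that slope.

Choose $T$ containing $E$ as in (b). By (a) it corresponds to a seed $t$. Let $J$ consist of the unfrozen vertices other than that of $E$. By (c) and (T2), the support dimension of $L_g$ in $t$ is supported in $J$. Thus $L_g$ lies on the acyclic face $(t,J)$, and Theorem \ref{thm:C}(2) applies.
\end{proof}

\end{document}
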